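# Nodal superconvergence and optimal error bounds for space-time trace finite elements on evolving surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the time accuracy of space-time trace finite element methods for transport and diffusion on a smoothly evolving level set surface. We introduce a variant with Gauss–Radau quadrature in time, which needs the surface at only $q+1$ new instants per step. For elements of degree $k$ and time steps $Ch^2\le\tau\lesssim h$, we prove that its error at the time nodes is $O(h^k+\tau^{2q+1})$ in $H^1$ and $O(h^{k+1}+\tau^{2q+1})$ in $L^2$, with logarithmic modifications if $k=1$. The result holds for all $k$ and $q$, includes geometry errors, and needs no coercivity condition on the velocity. We also treat the Galerkin method with exact integration. Without stabilization, for generic motions in $\mathbb R^3$ and $q\ge3$, its error is $O(h^k)$ uniformly in the time step.

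## 1. Introduction

Finite element methods for parabolic equations on evolving surfaces fall into two groups. Lagrangian methods move a triangulation with the surface [6]. Their theory is well developed and covers Runge–Kutta time stepping [7]. Eulerian methods keep a bulk mesh fixed and use traces of bulk finite element functions (TraceFEM or CutFEM). They suit surfaces that are given by a level set function or deform strongly, but much less is known about their accuracy in time.

The space-time TraceFEM was introduced and analyzed for bilinear elements in [3, 4]. It requires integration over a manifold in $\mathbb R^4$. Variants with quadrature in time were proposed, without error analysis, in [8, 9]. In [5], TraceFEM is combined with finite differences in time, and the normal derivative stabilization of [10, 11] extends the solution to a narrow band. The bound proved there is of first order in time. For moving bulk domains we refer to [12].

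The strongest result known to us is that of Reusken and Sass [1] for the higher order method of [2]. With degree $k$ in space, degree $q=k$ in time and $\tau\sim h$, they bound the energy error by $Ch^k$. Their proof assumes a coercivity condition on the velocity and uses a trace estimate stated without proof. In [1, Section 7.3] they point out three open issues:

- No $L^2$ bound of order $k+1$ is known.
- The order $q+1$ in time, suggested by interpolation, is not observed in the energy norm.
- The nodal order $2q+1$ of discontinuous Galerkin (DG) time stepping [15] is not observed either.

In this paper we construct an Eulerian method that attains both the optimal spatial orders and the full nodal order. Like DG($q$), it has $q+1$ unknown finite element functions per step, but it involves only spatial integrals. Our main result, Theorem 7.6, gives for $k\ge2$ and $\tau\ge Ch^2$
$$\max_n\|u^e(t_n)-u_h^n\|_{H^1}\lesssim h^k+\tau^{2q+1},\qquad \max_n\|u^e(t_n)-u_h^n\|_{L^2}\lesssim (h+\tau)h^k+\tau^{2q+1}.$$
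The surface approximations at different instants may be unrelated to each other.

Two features of the method are essential. First, each stage equation is posed on its own surface. The classical defect argument for collocation methods [13] can then be applied on the space-time surface, although the normal directions change between stages. Second, a volume term between the stage surfaces makes the method approximately adjoint consistent. This permits a parabolic duality argument of the type used by Eriksson and Johnson [14].

Theorem 8.1 complements this with results for the Galerkin method with exact geometry. We consider only smooth evolutions, without topological changes, and we include no numerical experiments.

Sections 2 and 3 describe the surface and its approximation. Sections 4 and 5 contain the basic band and geometry estimates. The method is defined in Section 6 and analyzed in Section 7. Section 8 treats the Galerkin method.

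## 2. Level set representation of the evolving surface

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded polyhedral domain. Let $\phi$ and $\mathbf w$ be smooth on $\overline\Omega\times[0,T]$. Put $\Gamma(t)=\{\phi(\cdot,t)=0\}$, $\Gamma_0=\Gamma(0)\neq\emptyset$ and $S=\bigcup_t\Gamma(t)\times\{t\}$.

**Assumption 2.1.** For some $r_0>0$, the sets $\mathcal O(t)=\{|\phi(\cdot,t)|\le r_0\}$ contain no point of $\partial\Omega$ and no critical point of $\phi(\cdot,t)$. On $S$ we have $\partial_t\phi+\mathbf w\cdot\nabla\phi=0$.

We write $\mathbf n=\nabla\phi/|\nabla\phi|$, $V=\mathbf w\cdot\mathbf n$ and $\mathbf w_T=\mathbf w-V\mathbf n$. The flow of $\nabla\phi/|\nabla\phi|^2$ defines a diffeomorphism
$$Y_t:\Gamma(t)\times[-r_0,r_0]\to\mathcal O(t),\qquad Y_t(y,0)=y,\quad \phi(Y_t(y,r),t)=r.$$
We call the curves $r\mapsto Y_t(y,r)$ the *$t$-arcs*. In these coordinates,
$$\partial_rv=|\nabla\phi|^{-1}\mathbf n\cdot\nabla v,\qquad dx=J|\nabla\phi|^{-1}\,dr\,ds(y),\qquad J=1+O(|r|).\tag{2.1}$$
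Let $p_t(Y_t(y,r))=y$. A function $g$ on $\Gamma(t)$ has the extension $g^e=g\circ p_t$, which satisfies $\mathbf n\cdot\nabla g^e=0$. Let $X_t:\Gamma_0\to\Gamma(t)$ be the flow of $V\mathbf n$, and let $\omega_t>0$ be its area factor.

**Lemma 2.2.** For $y\in\Gamma(t')$ and small $|t-t'|$ and $|r|$,
$$p_t(Y_{t'}(y,r))=X_tX_{t'}^{-1}y+(t-t')\,r\,G_1+(t-t')^2G_2,$$
where $G_1,G_2$ are smooth functions of $(y,r,t,t')$.

*Proof.* The difference $p_t(Y_{t'}(y,r))-X_tX_{t'}^{-1}y$ vanishes for $t=t'$. Differentiating $p_t\circ X_t=X_t$ and using $Dp_t\,\mathbf n=0$ gives $\partial_tp_t=V\mathbf n$ on $\Gamma(t)$. Hence the $t$-derivative of the difference vanishes at $t=t'$, $r=0$. Taylor's formula completes the proof. ∎

## 3. Approximation of the surface at the Radau points

Fix $k\ge1$ and $q\ge0$, and put $s=q+1$. Let $V_h$ be the space of continuous piecewise polynomials of degree $k$ on a quasi-uniform, shape regular simplicial mesh of $\Omega$ with size $h$. Let $I_h$ be the nodal interpolation into $V_h$. Put
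$$\tau=T/N,\qquad t_n=n\tau,\qquad I_n=[t_{n-1},t_n],\qquad\delta=h+\tau,$$
and let $S^n$ be the part of $S$ over $I_n$. Throughout, $\delta$ is sufficiently small. Constants in $\lesssim$, $\sim$ and $O(\cdot)$ may depend on the smooth data, but not on $h$, $\tau$, $n$ or the position of the surface in the mesh.

Let $0<c_1<\dots<c_s=1$ and $b_i>0$ be the nodes and weights of the Radau rule on $[0,1]$, which is exact for degree $2s-2$. Put $c_0=0$. Let $\ell_0,\dots,\ell_s$ be the Lagrange polynomials for $c_0,\dots,c_s$, and define
$$D_{ij}=\ell_j'(c_i),\qquad t_{n,j}=t_{n-1}+c_j\tau\qquad(1\le i\le s,\ 0\le j\le s).$$
The set of all $t_{n,j}$ is denoted by $\mathbb T$. We recall two classical properties [13].

**Lemma 3.1.** For $y_0,\dots,y_s$ in a real Hilbert space,
$$\sum_{i=1}^s\sum_{j=0}^sb_iD_{ij}(y_j,y_i)\ge\tfrac12\|y_s\|^2-\tfrac12\|y_0\|^2,\tag{3.1}$$
$$\sum_{i,j=1}^s\frac{b_i}{c_i}D_{ij}(y_j,y_i)\ge\tfrac12\sum_{i=1}^sb_i\|y_i\|^2.\tag{3.2}$$
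In particular, $D=(D_{ij})_{i,j=1}^s$ is invertible.

*Proof.* Let $y=\sum_j\ell_jy_j$. The polynomial $(y',y)$ has degree at most $2s-1$, and its coefficient of $t^{2s-1}$ is nonnegative. The rule does not underestimate the integral of such a polynomial, since it gives zero for $(t-1)\prod_{0<i<s}(t-c_i)^2\le0$. This proves (3.1).

For (3.2), take $y_0=0$ and write $y=tz$. The left-hand side equals $\int_0^1((tz)',z)=\frac12\|z(1)\|^2+\frac12\sum_ib_i\|y_i/c_i\|^2$. ∎

**Assumption 3.2.** There is $\varepsilon_h\ge0$ with $\varepsilon_h\lesssim\min(h^{k+1},\tau)$ such that for every $t\in\mathbb T$ we are given a Lipschitz surface
$$\Gamma_h(t)=\{Y_t(y,\varrho_t(y)):y\in\Gamma(t)\},\qquad\|\varrho_t\|_\infty+\|\nabla_\Gamma\varrho_t\|_\infty^2\le\varepsilon_h.$$
We are also given fields $\mathbf n_h(\cdot,t)$ with $|\mathbf n_h-\mathbf n|\lesssim h^{k+1}$ on $\mathcal O(t)$, and continuous piecewise linear functions $\phi_h^n$ with $|\phi_h^n-\phi(\cdot,t_n)|\le C_gh^2$.

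Such an $\mathbf n_h$ is obtained from a level set approximation of degree $k+1$, which is also required in [1]. For $\tau\gtrsim h^{k+1}$, one can take for $\Gamma_h(t)$ the zero level of $I_h\phi(\cdot,t)$. One can also take the zero level of the linear interpolant on a submesh of size $h^{(k+1)/2}$. With the latter choice and piecewise polynomial data, all integrals in Section 6 are integrals of polynomials over polytopes.

Let $\kappa\ge1$ bound $|\nabla\phi|$ and $|\partial_t\phi|$, and fix $c_*\ge2\kappa$. For given $n$, call a vertex $x$ *marked* if $|\phi_h^n(x)|\le c_*\delta$. Let $\Omega_n$ be the union of all elements with a marked vertex, and put $V_h^n=V_h|_{\Omega_n}$. Define
$$\Sigma_n=\{|\phi(\cdot,t_n)|\le\kappa\tau+\varepsilon_h\},\qquad B_n=\{|\phi(\cdot,t_n)|\le c_*\delta-C_gh^2\}.$$
The oscillation of $\phi_h^n$ on an element is less than $2c_*\delta$. Therefore
$$\Sigma_n\subset B_n\subset\Omega_n,\qquad|\Sigma_n|\lesssim\tau,\qquad|\Omega_n|\lesssim\delta.$$

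Suppose $|t-t_n|\le\tau$. Then $\Gamma_h(t)\subset\Sigma_n$. Moreover, $\phi(\cdot,t_n)$ increases along the $t$-arcs, so each $t$-arc meets $\Sigma_n$ and $B_n$ in connected pieces.

We write $\Omega(t)=\Omega_n$ and $\Sigma(t)=\Sigma_n$ for $n=\lceil t/\tau\rceil$. A function $v$ on $\Gamma_h(t)$ is lifted to $\Gamma(t)$ and to $\Gamma_0$ by
$$v^\ell(y)=v(Y_t(y,\varrho_t(y))),\qquad\hat v=v^\ell\circ X_t.$$

## 4. Basic estimates in the band

Let $(\cdot,\cdot)_t$ and $\|\cdot\|_t$ denote the scalar product and norm of $L^2(\Gamma_h(t))$. A set as subscript indicates the $L^2$ norm on that set. With a parameter $\xi\sim\delta^{-1}$, define
$$\sigma_t(u,v)=\xi\int_{\Omega(t)}(\mathbf n_h\cdot\nabla u)(\mathbf n_h\cdot\nabla v)\,dx,\qquad|||v|||_t^2=\|v\|_{H^1(\Gamma_h(t))}^2+\sigma_t(v,v),$$
$$[\![v]\!]_t^2=|||v|||_t^2+\tau^{-1}\big(\|\mathbf n\cdot\nabla v\|_{\Sigma(t)}^2+h^2\|\nabla v\|^2_{\Sigma(t)}\big).$$
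The normals are evaluated at time $t$. We omit the index $t$ when it is clear.

The next lemma is a variant of estimates in [5, 10]. We give a proof because our band is shared by several surfaces.

**Lemma 4.1.** For $t\in\mathbb T$ and $v\in V_h$,
$$\delta^{-1}\|v\|_{\Omega(t)}^2\lesssim\|v\|_t^2+\delta^2\sigma_t(v,v).$$

*Proof.* Let $\Omega(t)=\Omega_n$. Integration along the $t$-arcs and an inverse inequality give
$$\|v\|_{B_n}^2\lesssim\delta\|v\|_t^2+\delta^2\|\mathbf n\cdot\nabla v\|_{B_n}^2\lesssim\delta\|v\|_t^2+\delta^3\sigma_t(v,v)+\delta^2\|v\|_{\Omega_n}^2.\tag{4.1}$$

Let $K\subset\Omega_n$ be an element with marked vertex $x_K$. The patch of $x_K$ lies in $\Omega_n$ and contains a ball $b_K$ with center $x_K$ and radius $c'h$, where $1\ge c'\gtrsim1$. Let $\mathbf e=\pm\mathbf n(x_K,t_n)$, with the sign chosen so that $\pm\phi(x_K,t_n)\ge0$. Put $K'=x_K+\epsilon(K-x_K)$.

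For a fixed small $\epsilon$, the translation of $K'$ by $-\frac12c'h\,\mathbf e$ takes place inside $b_K$. On the translate,
$$-\kappa h\le\pm\phi(\cdot,t_n)\le c_*\delta+\kappa\epsilon h-\tfrac12c'h|\nabla\phi(x_K,t_n)|+Ch^2,$$
so the translate lies in $B_n$. Since $v|_K$ is a polynomial,
$$\|v\|_K^2\lesssim\|v\|_{K'}^2\lesssim\|v\|_{B_n\cap b_K}^2+h^2\|\mathbf e\cdot\nabla v\|_{b_K}^2.$$
On $b_K$ we have $|\mathbf e\mp\mathbf n_h|\lesssim\delta$, and the balls have bounded overlap. Summing over $K$ shows that the right-hand side of (4.1) also bounds $\|v\|_{\Omega_n}^2$. Its last term can be absorbed. ∎

**Corollary 4.2.** For piecewise polynomials $\pi$ of degree at most $k$,
$$\tau^{-1}\|\pi\|_{\Sigma_n}^2\lesssim\delta^{-1}\|\pi\|_{\Omega_n}^2.\tag{4.2}$$
For $v\in V_h$,
$$\tau^{-1/2}\|v\|_{\Sigma(t)}\lesssim\|v\|_t+\delta|||v|||_t,\qquad[\![v]\!]_t\lesssim|||v|||_t.\tag{4.3}$$

*Proof.* We have $|K\cap\Sigma_n|\lesssim\min(h,\tau)h^{d-1}\lesssim(\tau/\delta)|K|$. This and the $L^\infty$–$L^2$ inverse inequality give (4.2).

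Apply (4.2) to $v$, $\nabla v$ and $\bar{\mathbf n}\cdot\nabla v$, where $\bar{\mathbf n}=\mathbf n+O(h)$ is piecewise constant. Then (4.3) follows from $h\|\nabla v\|_{\Omega_n}\lesssim\|v\|_{\Omega_n}$ and Lemma 4.1. ∎

## 5. Basic geometric error estimates

**Lemma 5.1.** The area element of $\Gamma_h(t)$, lifted to $\Gamma(t)$, is $(1+O(\varepsilon_h))\,ds$. The $L^2$ norms of $v,v^\ell,\hat v$ are uniformly equivalent, and so are their $H^1$ norms. If $|\mathbf w_h-\mathbf w_T^e|\lesssim h^{k+1}$ on $\Gamma_h(t)$, then the differences
$$(\nabla_{\Gamma_h}u,\nabla_{\Gamma_h}v)_t-(\nabla_\Gamma u^\ell,\nabla_\Gamma v^\ell)_{\Gamma(t)},\qquad(\mathbf w_h\cdot\nabla_{\Gamma_h}u,v)_t-(\mathbf w_T\cdot\nabla_\Gamma u^\ell,v^\ell)_{\Gamma(t)}$$
are $O(h^{k+1})\|u\|_{H^1(\Gamma_h(t))}\|v\|_{H^1(\Gamma_h(t))}$.

*Proof.* In local coordinates on $\Gamma(t)$, the tangent vectors of $\Gamma_h(t)$ are $T_\alpha=\partial_\alpha Y_t+\partial_\alpha\varrho_t\,\partial_rY_t$. The two summands are orthogonal, so the metric tensors of the two surfaces differ by $O(|\varrho_t|+|\nabla_\Gamma\varrho_t|^2)$. Since $\partial_rY_t\cdot\mathbf w_T^e=O(|\varrho_t|)$, we also have $T_\alpha\cdot\mathbf w_h=\partial_\alpha y\cdot\mathbf w_T+O(h^{k+1})$. Writing the integrals in these coordinates gives all assertions. ∎

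Next we compare functions that belong to different times. Let $\chi_t$ be the indicator function of the side of $\Gamma_h(t)$ on which $r<\varrho_t$. For $t,t'\in\mathbb T\cap I_n$ and a switch $\vartheta\in\{0,1\}$, define
$$M_{t,t'}(u,v)=(u,v)_{t'}-\vartheta\int(\chi_{t'}-\chi_t)\,(\mathbf n_h(\cdot,t)\cdot\nabla u)\,v\,dx.\tag{5.1}$$
The volume term removes, to leading order, the variation of $u$ between the two surfaces.

**Lemma 5.2.** Let $u$ and $v$ be Lipschitz on $\Omega(t)$ and $\Omega_n$, respectively. Let $\hat u$ be lifted from $\Gamma_h(t)$ and $\hat v$ from $\Gamma_h(t')$. Then $\Delta=M_{t,t'}(u,v)-(\hat u,\omega_{t'}\hat v)_{\Gamma_0}$ satisfies
$$|\Delta|\lesssim\tau[\![u]\!]_t\big(\|v\|_{t'}+\tau^{-1/2}\|v\|_{\Sigma_n}\big).\tag{5.2}$$
If $\vartheta=1$, then also
$$|\Delta|\lesssim\tau\delta[\![u]\!]_t\big(\|v\|_{t'}+\tau^{-1/2}\|v\|_{H^1(\Sigma_n)}\big)+\varepsilon_h\|u\|_t\|v\|_{t'}.\tag{5.3}$$

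*Proof.* Define $\Psi:\Gamma(t')\to\Gamma(t)$ by $\Psi(y)=p_t(Y_{t'}(y,\varrho_{t'}(y)))$, and put $\Phi=\Psi\circ X_{t'}X_t^{-1}$. By Lemma 2.2 and $\varepsilon_h\lesssim\tau$, the map $\Phi-\mathrm{id}$ has size $O(\tau^2)$ and Lipschitz constant $O(\tau)$. The same holds with $\Phi$ replaced by $\Phi_\lambda=p_t\circ(\mathrm{id}+\lambda(\Phi-\mathrm{id}))$, $0\le\lambda\le1$. Hence the $\Phi_\lambda$ are uniformly bi-Lipschitz, and by invariance of domain they map $\Gamma(t)$ onto itself. Integration in $\lambda$ yields
$$\|g\circ\Phi-g\|_{\Gamma(t)}\lesssim\tau^2\|\nabla_\Gamma g\|_{\Gamma(t)},\qquad g\in H^1(\Gamma(t)).\tag{5.4}$$

Since $\Psi$ is bijective, $\Gamma_h(t')$ is a graph $r=\tilde\varrho(y)$ in the coordinates $Y_t$. We have $|\tilde\varrho|\lesssim\tau$, and the area element is $\tilde J\,ds$ with $\tilde J=1+O(\tau)$. The region between the graphs of $\varrho_t$ and $\tilde\varrho$ lies in $\Sigma(t)\cap\Sigma_n$. In these coordinates,
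$$(u,v)_{t'}=\int_{\Gamma(t)}u^\ell\,v(y,\tilde\varrho)\tilde J\,ds+\int_{\Gamma(t)}\int_{\varrho_t}^{\tilde\varrho}\partial_ru\,dr\;v(y,\tilde\varrho)\tilde J\,ds=:F_1+F_2.$$

We have $F_1=\int_{\Gamma(t')}(u^\ell\circ\Psi)v^\ell(1+O(\varepsilon_h))\,ds$. Thus (5.4) gives
$$|F_1-(\hat u,\omega_{t'}\hat v)_{\Gamma_0}|\lesssim(\tau^2|||u|||_t+\varepsilon_h\|u\|_t)\|v\|_{t'}.$$
By (2.1), the volume integral in (5.1) equals
$$F_3=\int_{\Gamma(t)}\int_{\varrho_t}^{\tilde\varrho}\partial_ru\;vJ\,dr\,ds+O(h^2)\|\nabla u\|_{\Sigma(t)}\|v\|_{\Sigma_n}.$$
Estimating $F_2$ and $F_3$ separately by Cauchy–Schwarz proves (5.2).

For (5.3), we estimate $F_2-F_3$ instead. For $r$ between the two graphs,
$$|v(y,\tilde\varrho)\tilde J-v(y,r)J|\lesssim\tau|v(y,\tilde\varrho)|+\Big|\int_{\varrho_t}^{\tilde\varrho}|\partial_rv|\,dr\Big|.$$
Hence $|F_2-F_3|\lesssim\tau(\tau+h)[\![u]\!]_t(\|v\|_{t'}+\tau^{-1/2}\|v\|_{H^1(\Sigma_n)})$. ∎

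## 6. Application to the surface transport–diffusion equation

Let $\mu>0$ and $\gamma=\operatorname{div}_\Gamma\mathbf w$, and let $\dot u$ be the material derivative along $\mathbf w$. For smooth $f$ and $u_0$, we consider
$$\mathcal Lu:=\dot u+\gamma u-\mu\Delta_\Gamma u=f\ \text{ on }S,\qquad u(0)=u_0.\tag{6.1}$$
We have $\mathcal Lu=\partial_tu^e+A(t)u$, where $A(t)=\mathbf w_T\cdot\nabla_\Gamma+\gamma-\mu\Delta_\Gamma$. Let $a_t$ be the bilinear form of $A(t)$ on $H^1(\Gamma(t))$.

After pullback by $X_t$, (6.1) is a parabolic equation with smooth coefficients on a closed manifold. Its solution is therefore smooth, and its evolution operators $E(t,t')$, $t\ge t'$, are uniformly bounded in every $H^m$.

### 6.1. Space-time trace finite elements with Radau quadrature

On $\Gamma_h(t)$ we use data with
$$|\mathbf w_h-\mathbf w_T^e|+|\gamma_h-\gamma^e|+|f_h-f^e|\lesssim h^{k+1}.\tag{6.2}$$
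For example, one can take $\mathbf w_h=\mathbf P_h\mathbf w$ and $\gamma_h=\operatorname{tr}(\mathbf P_h\nabla\mathbf w)$ with $\mathbf P_h=\mathbf I-\mathbf n_h\mathbf n_h^T$. Put
$$a_{h,t}(u,v)=\mu(\nabla_{\Gamma_h}u,\nabla_{\Gamma_h}v)_t+(\mathbf w_h\cdot\nabla_{\Gamma_h}u+\gamma_hu,v)_t.$$

A *stage family* $y$ consists of functions $y_{n,j}$ on $\Omega(t_{n,j})$ with $y_{n+1,0}=y_{n,s}$. We write $y^n=y_{n,s}$ and $y^0=y_{1,0}$. Norms and lifts of $y_{n,j}$ always refer to the time $t_{n,j}$. With $t=t_{n,i}$, define
$$B_{n,i}(y,v)=\frac1\tau\sum_{j=0}^sD_{ij}M_{t_{n,j},t}(y_{n,j},v)+a_{h,t}(y_{n,i},v)+\sigma_t(y_{n,i},v).$$

The method starts from $u_h^0=I_hu_0^e$. In step $n$, it determines the $s$ stage values of $u_h$ in $V_h^n$ from
$$B_{n,i}(u_h,v)=(f_h,v)_{t_{n,i}}\qquad\text{for all }v\in V_h^n,\ i=1,\dots,s.\tag{6.3}$$

For $\vartheta=0$, this is a space-time Petrov–Galerkin method with test functions of degree $q$ in time, evaluated by the Radau rule. For $q=\vartheta=0$, it is essentially the scheme of [5]. For fixed geometry and coefficients, its stage values are those of DG($q$) with Radau quadrature for $f$.

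## 7. Discretization error analysis

We first prove stability. We then construct smooth stage values with a very small defect and study a dual problem. The error bounds follow in Section 7.4.

### 7.1. Stability estimate

**Theorem 7.1.** Problem (6.3) has a unique solution. Let $\theta$ be a finite element stage family with $\theta^0=0$ and $|B_{n,i}(\theta,v)|\le R|||v|||_{t_{n,i}}$ for all $n$, $i$ and $v\in V_h^n$. Put $P_n=\sum_{i=1}^s\|\theta_{n,i}\|^2$ and $Q_n=\sum_{i=1}^s|||\theta_{n,i}|||^2$. Then
$$\max_n\|\theta^n\|^2+\tau\sum_nQ_n\lesssim R^2,\tag{7.1}$$
$$\max_n(P_n+\tau Q_n)\lesssim\max_n\|\theta^n\|^2+\tau R^2.\tag{7.2}$$

*Proof.* Let $\langle\cdot,\cdot\rangle_n$ be the $L^2(\Gamma_0)$ product with weight $\omega_{t_n}$. By (5.2) and (4.3),
$$M_{t_{n,j},t_{n,i}}(\theta_{n,j},\theta_{n,i})=\langle\hat\theta_{n,j},\hat\theta_{n,i}\rangle_n+O(\tau)|||\theta_{n,j}|||\big(\|\theta_{n,i}\|+\delta|||\theta_{n,i}|||\big).$$
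Moreover, $a_{h,t}(v,v)+\sigma_t(v,v)\ge c|||v|||^2-C\|v\|^2$.

Test stage $i$ with $\tau\beta_i\theta_{n,i}$, where $\beta_i=b_i$ or $\beta_i=b_i/c_i$, and sum over $i$. By Young's inequality, there is $\alpha>0$ such that, for every $\epsilon>0$ and $\delta\le\delta_0(\epsilon)$,
$$\sum_{i=1}^s\sum_{j=0}^s\beta_iD_{ij}\langle\hat\theta_{n,j},\hat\theta_{n,i}\rangle_n+\alpha\tau Q_n\le\epsilon\tau|||\theta^{n-1}|||^2+C_\epsilon\tau(P_n+R^2).\tag{7.3}$$

Take $\beta_i=b_i/c_i$. By (3.2), the double sum is at least $cP_n-C\|\theta^{n-1}\|^2$. For small $\tau$ we get
$$P_n+\tau Q_n\le C\|\theta^{n-1}\|^2+C\epsilon\tau|||\theta^{n-1}|||^2+C_\epsilon\tau R^2,\tag{7.4}$$
with $C$ independent of $\epsilon$. This shows that each step is uniquely solvable. Fix $\epsilon\le\min(\alpha/4,1/(2C))$. Since $|||\theta^{n-1}|||^2\le Q_{n-1}$, with $Q_0=0$, estimate (7.2) follows.

Now take $\beta_i=b_i$ in (7.3). Using (3.1), (7.4) and $\omega_{t_n}=(1+O(\tau))\omega_{t_{n-1}}$, we obtain
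$$\langle\hat\theta^n,\hat\theta^n\rangle_n+2\alpha\tau Q_n\le(1+C\tau)\langle\hat\theta^{n-1},\hat\theta^{n-1}\rangle_{n-1}+\alpha\tau Q_{n-1}+C\tau R^2.$$
Summation and the discrete Gronwall lemma give (7.1). ∎

### 7.2. Consistency error analysis

The values $u^e(t_{n,j})$ have a time defect of order only $\tau^s$, so we correct them. In this subsection, a function is called $O_\infty(\tau^l)$ if each of its $C^m$ norms is $O(\tau^l)$. For functions in the bulk, the norms are taken on $\{|\phi(\cdot,t_n)|\le r_0/2\}$.

**Lemma 7.2.** For $g\in C^\infty(S^n)$ there are functions $G_0,\dots,G_s$, linear in $g$, such that $G_j$ is the extension of a smooth function on $\Gamma(t_{n,j})$, $G_0=g^e(t_{n-1})$, and
$$G_j-g^e(t_{n,j})=O_\infty(\tau^{s+1}),\qquad G_s-g^e(t_n)=O_\infty(\tau^{2s}),$$
$$R_i:=\frac1\tau\sum_{j=0}^sD_{ij}G_j+A(t_{n,i})G_i-(\mathcal Lg)(t_{n,i})=O_\infty(\tau^{2s})\quad\text{on }\Gamma(t_{n,i}).$$
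The constant for the $C^m$ norm is at most $C_m\|g\|_{C^{m'}(S^n)}$, with $m'=m'(m,s,d)$.

*Proof.* Write $p_j=p_{t_{n,j}}$. Start with $G_j=g^e(t_{n,j})$. Then $R_i$ is an error of numerical differentiation, so $R_i=O_\infty(\tau^s)$. For $j\ge1$, replace $G_j$ by
$$G_j-\tau\sum_{l=1}^s(D^{-1})_{jl}\,R_l\circ p_l\circ p_j.$$
This is again an extension from $\Gamma(t_{n,j})$. The new residual on $\Gamma(t_{n,i})$ is
$$\sum_{j,l=1}^sD_{ij}(D^{-1})_{jl}\big(R_l\circ p_l-R_l\circ p_l\circ p_j\big)-\tau\sum_{l=1}^s(D^{-1})_{il}A(t_{n,i})(R_l\circ p_l).$$
Since $p_j-\mathrm{id}=O_\infty(\tau)$ on $\Gamma(t_{n,i})$, its $C^m$ norm is at most $C\tau\max_l\|R_l\|_{C^{m+2}}$. After $s$ such corrections, $R_i=O_\infty(\tau^{2s})$ and $G_j-g^e(t_{n,j})=O_\infty(\tau^{s+1})$.

It remains to estimate $G_s$. Put $G(x,t)=\sum_j\ell_j((t-t_{n-1})/\tau)G_j(x)$. This is the time interpolant of $g^e$ plus a polynomial of degree $s$ in $t$ whose nodal values are $O_\infty(\tau^{s+1})$. Hence all space-time derivatives of $G$ are bounded uniformly in $\tau$. The same is then true of the defect $F=\mathcal L(G|_{S^n}-g)$.

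Because $\mathbf n\cdot\nabla G=0$ at time $t_{n,i}$, we have $F(t_{n,i})=R_i$. Duhamel's formula gives
$$(G-g)(t_n)=\int_{I_n}E(t_n,t)F(t)\,dt\quad\text{on }\Gamma(t_n).$$
The $l$-th derivative of the integrand is $E(t_n,t)(\mathcal L^lF)(t)$, which is bounded in every $H^m$. The integral therefore equals its Radau sum up to $O_\infty(\tau^{2s})$. That sum is $\tau\sum_ib_iE(t_n,t_{n,i})R_i=O_\infty(\tau^{2s+1})$. ∎

**Corollary 7.3.** There is a stage family $U$, with $U^0=u_0^e$ and each $U_{n,j}$ an extension from $\Gamma(t_{n,j})$, such that
$$U^n-u^e(t_n)=O_\infty(\tau^{2s-1}).\tag{7.5}$$
The functions $U_{n,j}$ and $U'_{n,i}:=\tau^{-1}\sum_jD_{ij}U_{n,j}$ are $O_\infty(1)$, and
$$U_{n,i}'+A(t_{n,i})U_{n,i}-f=O_\infty(\tau^{2s})\quad\text{on }\Gamma(t_{n,i}).\tag{7.6}$$

*Proof.* Let $\lambda^n[g]=(G_s-g(t_n))|_{\Gamma(t_n)}$ be the local error in Lemma 7.2. On $S^n$, define
$$g_n=u+\tilde u_n,\qquad\tilde u_n(t)=\sum_{l<n}E(t,t_l)\lambda^l[u].$$
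Then $\mathcal L\tilde u_n=0$ and $\tilde u_n=O_\infty(\tau^{2s-1})$ on $S^n$. The same formula defines $g_{N+1}(t_N)$.

Apply Lemma 7.2 to $g_n$. By linearity,
$$G_s=g_{n+1}(t_n)+\lambda^n[\tilde u_n]=g_{n+1}(t_n)+O_\infty(\tau^{4s-1})\quad\text{on }\Gamma(t_n).$$
Set $U_{n,j}=G_j$ for $j<s$ and $U_{n,s}=g_{n+1}^e(t_n)$. Changing the last stage alters the residuals by $O_\infty(\tau^{4s-2})$, and $4s-2\ge2s$. ∎

We split the error with respect to $U$ as
$$e=U-u_h=\eta+\theta,\qquad\eta=U-I_hU,\qquad\theta=I_hU-u_h,$$
and from now on we put $R=h^k+\tau^{2s}$.

**Lemma 7.4.** For $v\in V_h^n$,
$$|B_{n,i}(e,v)|\lesssim(h^{k+1}+\tau^{2s})|||v|||,\qquad|B_{n,i}(\theta,v)|\lesssim R|||v|||.\tag{7.7}$$
Moreover, $\|\eta_{n,j}\|+h[\![\eta_{n,j}]\!]\lesssim h^{k+1}$.

*Proof.* We have $B_{n,i}(e,v)=B_{n,i}(U,v)-(f_h,v)_t$ with $t=t_{n,i}$. By Lemma 5.1 and (6.2), the surface integrals add up to
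$$(U_{n,i}'+A(t)U_{n,i}-f,v^\ell)_{\Gamma(t)}+O(h^{k+1})|||v|||.$$
Since $|\mathbf n_h(\cdot,t_{n,j})\cdot\nabla U_{n,j}|\lesssim h^{k+1}$, the stabilization and the volume terms from (5.1) are bounded by
$$Ch^{k+1}\big(\sigma_t(v,v)^{1/2}+\tau^{-1/2}\|v\|_{\Sigma_n}\big).$$
Now (7.6) and (4.3) give the first estimate.

Pointwise, $|\eta_{n,j}|+h|\nabla\eta_{n,j}|\lesssim h^{k+1}$, which gives the last assertion. In addition, $\tau^{-1}\sum_jD_{ij}\eta_{n,j}=U'_{n,i}-I_hU'_{n,i}=O(h^{k+1})$. Hence $|B_{n,i}(\eta,v)|\lesssim h^k|||v|||$, and the estimate for $\theta$ follows. ∎

### 7.3. A dual problem

Let $\|\cdot\|_l$ be the norm of $H^l(\Gamma_0)$ defined by the scalar product $((I-\Delta_{\Gamma_0})^l\cdot,\cdot)_{\Gamma_0}$. Let $A_{n,j}^*$ be the formal $L^2(\Gamma_0)$ adjoint of the pullback of $A(t_{n,j})$.

Fix $N'\le N$ and $\psi\in C^\infty(\Gamma_0)$. Starting from $\psi^{N'}=\psi$, define for $n=N',\dots,1$
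$$\sum_{i=1}^sb_iD_{ij}z_{n,i}+\tau b_jA_{n,j}^*z_{n,j}=\begin{cases}0,&1\le j<s,\\ \psi^n,&j=s,\end{cases}\qquad\psi^{n-1}=-\sum_{i=1}^sb_iD_{i0}z_{n,i}.\tag{7.8}$$
Put $|z_n|_l^2=\sum_j\|z_{n,j}\|_l^2$ and $\rho_n=t_{N'}-t_n$.

**Lemma 7.5.** System (7.8) has a unique smooth solution, and
$$\|\psi^0\|_0^2+\tau^2|z_{N'}|_2^2+\tau\sum_{n=1}^{N'}\big(|z_n|_1^2+\rho_n|z_n|_2^2+\rho_n^2|z_n|_3^2\big)\lesssim\|\psi\|_0^2.$$

*Proof.* For $l=0,1,2$, Gårding's inequality reads $(A_{n,j}^*z,z)_l\ge c\|z\|_{l+1}^2-C\|z\|_l^2$. Test equation $j$ in $H^l$ with $c_jz_{n,j}$, and use (3.2) with $y_j=c_jz_{n,j}$. For small $\tau$, this shows that the rescaled system is coercive and that $|z_n|_l\lesssim\|\psi^n\|_l$. The Lax–Milgram lemma and elliptic regularity give a unique smooth solution. They also give $\tau|z_{N'}|_2\lesssim\|\psi\|_0$.

By (3.1) with $y_0=\psi^{n-1}$ and $y_j=z_{n,j}$,
$$\sum_{i,j=1}^sb_iD_{ij}(z_{n,i},z_{n,j})_l\ge\tfrac12\|z_{n,s}\|_l^2+\tfrac12\|\psi^{n-1}\|_l^2.$$
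Testing with $z_{n,j}$ therefore yields
$$\|\psi^{n-1}\|_l^2+c\tau|z_n|_{l+1}^2\le(1+C\tau)\|\psi^n\|_l^2.$$
For $l=0$, Gronwall's lemma bounds $\|\psi^0\|_0^2+\tau\sum_n|z_n|_1^2$.

For $l=1,2$, multiply by $\rho_n^l$ and use $\|\psi^{n-1}\|_l\lesssim|z_n|_l$ to get
$$\rho_{n-1}^l\|\psi^{n-1}\|_l^2+c\tau\rho_n^l|z_n|_{l+1}^2\le(1+C\tau)\rho_n^l\|\psi^n\|_l^2+C\tau\rho_{n-1}^{l-1}|z_n|_l^2.$$
The sum of the last terms is controlled by the case $l-1$. For $l=2$, we use here that $\rho_{n-1}\le2\rho_n$ for $n<N'$, together with the bound for $\tau|z_{N'}|_2$. Since $\rho_{N'}=0$, Gronwall's lemma completes the proof. ∎

### 7.4. Interpolation and discretization error bounds

Let $t=t_{n,i}$, let $Z$ be smooth on $\Gamma(t)$, and let $v\in V_h^n$ be the Scott–Zhang interpolant of $Z^e$. For $2\le l\le k+1$,
$$\|Z^e-v\|_t+h|||Z^e-v|||_t\lesssim h^l\|Z\|_{H^l},\qquad|||v|||_t+\tau^{-1/2}\|v\|_{H^1(\Sigma_n)}\lesssim\|Z\|_{H^1}.\tag{7.9}$$
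These are the usual trace interpolation bounds, cf. [10]. They follow from local polynomial approximation, the scaled trace inequality for Lipschitz graphs in balls of radius $\sim h$, and
$$\|Z^e\|^2_{H^l(\{|\phi(\cdot,t)|<r\})}\lesssim r\|Z\|_{H^l}^2,$$
used with $r\sim h$ and $r\sim\delta$. The term on $\Sigma_n$ is reduced to $\Omega_n$ by (4.2).

We now prove the main result. Put $L=|\log\tau|^{1/2}$ if $k=1$, and $L=1$ if $k\ge2$.

**Theorem 7.6.** Let $k\ge1$, $q\ge0$ and $\xi\sim(h+\tau)^{-1}$. Suppose that Assumptions 2.1 and 3.2 and condition (6.2) hold. Let $u$ solve (6.1), let $u_h$ solve (6.3), and put $e_h^n=u^e(t_n)-u_h^n$. There are $\delta_0,c>0$ such that the following holds for $h+\tau\le\delta_0$.

(i) For $\vartheta\in\{0,1\}$,
$$\max_n\|e_h^n\|_{L^2(\Gamma_h(t_n))}+\Big(\tau\sum_n\|e_h^n\|_{H^1(\Gamma_h(t_n))}^2\Big)^{1/2}\lesssim h^k+\tau^{2q+1}.$$

(ii) For $\vartheta=1$ and $L^2h^2\le c\tau$,
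$$\max_n\|e_h^n\|_{H^1(\Gamma_h(t_n))}\lesssim h^k+\tau^{2q+1},$$
$$\max_n\|e_h^n\|_{L^2(\Gamma_h(t_n))}\lesssim(Lh+\tau)h^k+\tau^{2q+1}.$$
In particular, the $L^2$ error is $O(Lh^{k+1}+\tau^{2q+1})$ if $\tau\lesssim h$ or if $k\ge2q$.

*Proof.* We have $\theta^0=0$. Part (i) follows from Lemma 7.4, (7.1) and (7.5).

For (ii), take $c\le1$, so that $h\le\tau^{1/2}$. Define
$$\Theta=\max_n\|\theta^n\|,\qquad\Xi=\tau^{-1/2}\Theta+R,\qquad W_n=\sum_{j=0}^s[\![e_{n,j}]\!].$$
Theorem 7.1, Lemma 7.4 and (4.3) give
$$\|e_{n,j}\|\lesssim\tau^{1/2}\Xi,\qquad W_n\lesssim\Xi,\qquad\tau\sum_nW_n^2\lesssim R^2.\tag{7.10}$$

For $t=t_{n,i}$ and $g\in H^1(\Gamma(t))$, put
$$\mathcal B_{n,i}(g)=\frac1\tau\sum_{j=0}^sD_{ij}(\hat e_{n,j},\omega_t\,g\circ X_t)_{\Gamma_0}+a_t(e_{n,i}^\ell,g).$$
Let $z$ solve (7.8) with $\|\psi\|_0=1$, and set $Z_{n,i}=(z_{n,i}/\omega_t)\circ X_t^{-1}$. Multiplying (7.8) by $\hat e_{n,j}$ and summing over $j$ and $n$ gives the error representation
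$$(\hat e^{N'},\psi)_{\Gamma_0}=(\hat e^0,\psi^0)_{\Gamma_0}+\tau\sum_{n=1}^{N'}\sum_{i=1}^sb_i\,\mathcal B_{n,i}(Z_{n,i}).\tag{7.11}$$

Let $v$ be the interpolant of $Z_{n,i}^e$ from (7.9), and write
$$\mathcal B_{n,i}(Z_{n,i})=\mathcal B_{n,i}(Z_{n,i}-v^\ell)+\big(\mathcal B_{n,i}(v^\ell)-B_{n,i}(e,v)\big)+B_{n,i}(e,v)=:T_1+T_2+T_3.$$
Choose $l=l_n=2$ if $k=1$ or $n=N'$, and $l=3$ otherwise. By (7.9) and (7.10),
$$|T_1|\lesssim(h\tau^{-1/2}+1)\,\Xi\,h^{l-1}|z_n|_l\lesssim\Xi\,h^{l-1}|z_n|_l.$$

The term $T_2$ consists of the transfer errors from (5.3), the geometric error in $a_{h,t}$, and $-\sigma_t(e_{n,i},v)$. Since $\mathbf n\cdot\nabla Z_{n,i}^e=0$, we have $\sigma_t(v,v)^{1/2}\lesssim h^{l-1}|z_n|_l+h^{k+1}|z_n|_1$. Thus
$$|T_2|\lesssim\big(\delta W_n+\varepsilon_h\tau^{-1/2}\Xi\big)|z_n|_1+\Xi\,h^{l-1}|z_n|_l,$$
and $\varepsilon_h\tau^{-1/2}\lesssim h$. Finally, (7.7) gives $|T_3|\lesssim(h^{k+1}+\tau^{2s})|z_n|_1$.

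By Lemma 7.5 and Cauchy–Schwarz,
$$\tau\sum_nh^{l_n-1}|z_n|_{l_n}\lesssim\begin{cases}h+h\big(\sum_{n<N'}\tau\rho_n^{-1}\big)^{1/2},&k=1,\\[2pt] h+h^2\big(\sum_{n<N'}\tau\rho_n^{-2}\big)^{1/2},&k\ge2.\end{cases}$$
Both expressions are $O(Lh)$. Insert these estimates into (7.11), use (7.10) and Lemma 7.5 for the terms with $|z_n|_1$, and take the supremum over $\psi$ and $N'$. Since $\|\eta^n\|\lesssim h^{k+1}\le hR$, we obtain
$$\Theta\lesssim Lh\,\Xi+\delta R+\tau^{2s}=Lh\tau^{-1/2}\Theta+(Lh+\delta)R+\tau^{2s}.$$

For $c$ small enough, the first term on the right can be absorbed. Consequently,
$$\Theta\lesssim(Lh+\tau)h^k+\tau^{2s},\qquad\Xi\lesssim h^k+\tau^{2s-1/2}.$$
Together with $|||e^n|||\lesssim\Xi$ and (7.5), this proves both bounds in (ii). The last assertion follows from $\tau h^k\le h^{k+1}+\tau^{k+1}$ if $k\ge2q$, and is immediate if $\tau\lesssim h$. ∎

**Remark 7.7.** The order $2q+1$ is sharp. For $\mathbf w=0$ and a spatially constant solution, (6.3) reduces to the composite Radau rule applied to $f$. For $\tau\sim h$ and $k\ge2$, the choice $q=\lceil k/2\rceil$ already gives order $k+1$ in $L^2$. For example, three stages and quartic elements give order five.

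## 8. The Galerkin method with exact integration in time

We finally consider the DG formulation underlying [1–4], with exact geometry and exact integration. Thus $\Gamma_h=\Gamma$, $\mathbf n_h=\mathbf n$ and $\varepsilon_h=0$. Sections 4 and 5 then apply at all times, since the position of the Radau points played no role there.

Following a suggestion in [3], we use a weight $e^{-\lambda t}$, where $\lambda\ge0$ satisfies $\lambda+\gamma>0$ on $S$. Let $v_\pm^n$ be the one-sided limits at $t_n$, with $v_-^0=0$, and let $[v]^n=v_+^n-v_-^n$. Define
$$B^G_{N'}(y,v)=\sum_{n=1}^{N'}\Big\{\int_{I_n}e^{-\lambda t}\big((\dot y+\gamma y,v)_t+\mu(\nabla_\Gamma y,\nabla_\Gamma v)_t+\sigma_t(y,v)\big)dt+e^{-\lambda t_{n-1}}([y]^{n-1},v_+^{n-1})_{t_{n-1}}\Big\}.$$
Let $\mathcal W_h$ consist of the functions that belong to $V_h^n\otimes\mathcal P_q$ on each slab. If $\xi=0$, we identify them with their traces on $S$. The solution $u_h^G\in\mathcal W_h$ satisfies
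$$B_N^G(u_h^G,v)=\int_0^Te^{-\lambda t}(f,v)_t\,dt+(u_0,v_+^0)_{\Gamma_0}\qquad\text{for all }v\in\mathcal W_h.$$

**Theorem 8.1.** Let $e=u^e-u_h^G$ and $\mathcal E=\max_n\|e_-^n\|_{t_n}+(\int_0^T|||e|||_t^2dt)^{1/2}$. The following holds for all sufficiently small $h$ and $\tau$, with no relation between them.

(a) If $\xi\sim\delta^{-1}$, then $\mathcal E\lesssim h^k+\tau^{q+1}$. For every fixed $\psi\in C^\infty(\Gamma(T))$,
$$|(e_-^N,\psi)_T|\lesssim(h^k+\tau^{q+1})(h^k+\tau^q).$$

(b) If $\xi=0$ and $\partial_t\phi,\dots,\partial_t^{q+1}\phi$ have no common zero on $S$, then $\mathcal E\lesssim h^k$. For $q\ge d$, this condition holds for $\phi-\sum_{j=0}^{d+1}\epsilon_jt^j$ for almost every $\epsilon\in\mathbb R^{d+2}$.

*Proof.* The transport formula gives
$$B^G_{N'}(v,v)\gtrsim\|v_-^{N'}\|^2+\sum_{n<N'}\|[v]^n\|^2+\int_0^{t_{N'}}|||v|||_t^2\,dt.$$
Let $\|v\|_G^2$ be the maximum of the right-hand side over $N'$. Suppose $u_I\in\mathcal W_h$ satisfies $|B^G_{N'}(u^e-u_I,v)|\le K\|v\|_G$ for all $N'$ and $v\in\mathcal W_h$. Then Galerkin orthogonality yields $\|u_I-u_h^G\|_G\lesssim K$.

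(a) Let $\pi$ be the DG projection onto $\mathcal P_q(I_n)$, defined by $(\pi g)(t_n)=g(t_n)$ and $g-\pi g\perp\mathcal P_{q-1}$. Take $u_I=\pi I_hu^e$, and write $u^e-u_I=\eta_1+\eta_2$ with $\eta_1=u^e-I_hu^e$.

The function $\eta_1$ is continuous in time, and it is $O(h^k)$ together with its first derivatives. It contributes $O(h^k)$ to $K$. In the spatial $W^{1,\infty}$ norm, $\eta_2=O(\tau^{q+1})$ and $\partial_t\eta_2=O(\tau^q)$. So only $\partial_t\eta_2$ and the jump of $\eta_2$ need attention. By the definition of $\pi$, on $I_n$ these two terms add up to
$$\int_{I_n}\big(e^{-\lambda t}(\partial_t\eta_2,v)_{\Gamma(t)}-e^{-\lambda t_{n-1}}(\partial_t\eta_2,v)_{\Gamma(t_{n-1})}\big)\,dt.$$
Apply (5.2) with $\vartheta=0$ and $t'=t_{n-1}$ to the pair $(v(t),\partial_t\eta_2(t))$, and use (4.3). The integrand is then bounded by $C\tau\|\partial_t\eta_2\|_{W^{1,\infty}}|||v|||_t$. Thus $K\lesssim h^k+\tau^{q+1}$, which proves the first estimate.

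Let $z$ solve $-\dot z+\lambda z-\mu\Delta_\Gamma z=0$ with $z(T)=\psi$, and put $\zeta=z^e-\pi I_hz^e$. Then
$$e^{-\lambda T}(e_-^N,\psi)_T=B_N^G(e,z^e)=B^G_N(e,\zeta).$$
The function $\zeta$ and its first derivatives are $O(h^k+\tau^q)$, and its $N-1$ interior jumps are $O(\tau^{q+1})$. Moving the material derivative onto $\zeta$ gives $|B_N^G(e,\zeta)|\lesssim(h^k+\tau^q)\mathcal E$.

(b) We use the Malgrange–Mather division theorem [16, Chapter IV, §2]. It states that if $\phi(x_0,\cdot)$ has a zero of exact order $m$ at $t_0$, then every smooth function can be written near $(x_0,t_0)$ as $H\phi+\sum_{j<m}g_j(x)t^j$, with $H$ and $g_j$ smooth.

By hypothesis, $m\le q+1$ at every point of $S$. Hence $u$ agrees locally on $S$ with a smooth function that is a polynomial of degree at most $q$ in $t$. Multiplication by a partition of unity in $x$ preserves this degree. By compactness, there are therefore $\tau_0>0$, a fixed partition $0=T_0<\dots<T_M=T$, and smooth functions $F_l$ of degree at most $q$ in $t$, such that
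$$F_l=u\quad\text{on }\Gamma(t),\qquad t\in[T_{l-1},T_l+\tau_0]\cap[0,T].$$

For $\tau\le\tau_0$, take $u_I=I_hF_l$ on the slabs with $t_{n-1}\in[T_{l-1},T_l)$. Then $u-u_I$ and its first derivatives on $S$ are $O(h^k)$. This function jumps at no more than $M$ nodes, by $O(h^{k+1})$. Since $\|v_+^n\|\lesssim\|v\|_G$, we get $K\lesssim h^k$.

Finally, suppose the condition with $q=d$ fails at $(x,t)$ for the perturbed level set function. Then $\epsilon$ is the coefficient vector of the Taylor polynomial of degree $d+1$ of $\phi(x,\cdot)$ at $t$. These vectors lie in the image of a smooth map from a subset of $\mathbb R^{d+1}$ to $\mathbb R^{d+2}$, which is a null set. ∎

**Remark 8.2.** The energy norm of [1] also contains the time jumps. In case (a), the jumps of $e$ and $\eta_2$ differ by $O(h^k+\tau^{q+1})$ in $\ell^2(L^2)$. Each of the $T/\tau$ jumps of $\eta_2$ equals $C_q\tau^{q+1}(\partial_t^{q+1}u^e+O(\delta))$, with $C_q\ne0$. If $h^k\lesssim\tau^{q+1}$ and $\partial_t^{q+1}u^e\not\equiv0$ on $S$, the jump part of the error therefore has exact order $\tau^{q+1/2}$. So order $q+1$ is not attained in that norm, even with exact geometry.

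Part (a) gives nodal superconvergence only for smooth functionals; we do not claim it in $L^2$ for the Galerkin method. Part (b) gives convergence of order $k$ with a fixed time step, but it provides no control of the conditioning and requires exact space-time integration.

## References

[1] A. Reusken and H. Sass, *Analysis of a space-time unfitted finite element method for PDEs on evolving surfaces*, arXiv:2401.01215.

[2] H. Sass and A. Reusken, *An accurate and robust Eulerian finite element method for partial differential equations on evolving surfaces*, arXiv:2212.12030.

[3] M. A. Olshanskii, A. Reusken and X. Xu, *An Eulerian space-time finite element method for diffusion problems on evolving surfaces*, SIAM J. Numer. Anal. 52 (2014).

[4] M. A. Olshanskii and A. Reusken, *Error analysis of a space-time finite element method for solving PDEs on evolving surfaces*, SIAM J. Numer. Anal. 52 (2014).

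[5] C. Lehrenfeld, M. A. Olshanskii and X. Xu, *A stabilized trace finite element method for partial differential equations on evolving surfaces*, SIAM J. Numer. Anal. 56 (2018).

[6] G. Dziuk and C. M. Elliott, *Finite element methods for surface PDEs*, Acta Numer. 22 (2013).

[7] G. Dziuk, C. Lubich and D. Mansour, *Runge–Kutta time discretization of parabolic differential equations on evolving surfaces*, IMA J. Numer. Anal. 32 (2012).

[8] P. Hansbo, M. G. Larson and S. Zahedi, *A cut finite element method for coupled bulk-surface problems on time-dependent domains*, Comput. Methods Appl. Mech. Engrg. 307 (2016).

[9] S. Zahedi, *A space-time cut finite element method with quadrature in time*, arXiv:1707.07058.

[10] J. Grande, C. Lehrenfeld and A. Reusken, *Analysis of a high-order trace finite element method for PDEs on level set surfaces*, SIAM J. Numer. Anal. 56 (2018).

[11] E. Burman, P. Hansbo, M. G. Larson and A. Massing, *Cut finite element methods for partial differential equations on embedded manifolds of arbitrary codimensions*, ESAIM Math. Model. Numer. Anal. 52 (2018).

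[12] F. Heimann, C. Lehrenfeld and J. Preuß, *Discretization error analysis of a high order unfitted space-time method for moving domain problems*, arXiv:2504.08608.

[13] E. Hairer, S. P. Nørsett and G. Wanner, *Solving Ordinary Differential Equations I*, Springer, 1993; E. Hairer and G. Wanner, *Solving Ordinary Differential Equations II*, Springer, 1996.

[14] K. Eriksson and C. Johnson, *Adaptive finite element methods for parabolic problems I: A linear model problem*, SIAM J. Numer. Anal. 28 (1991).

[15] V. Thomée, *Galerkin Finite Element Methods for Parabolic Problems*, 2nd ed., Springer, 2006.

[16] M. Golubitsky and V. Guillemin, *Stable Mappings and Their Singularities*, Springer, 1973.
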